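\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp bounds for reflectionless Jacobi matrices]{Sharp bounds for reflectionless Jacobi matrices and the Dombrowski-Simon-Spencer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Jacobi matrix that is reflectionless on a Borel set $M$ satisfies $a_n\ge |M|/4$, and exactly one such operator has $a_0=|M|/4$. We prove this, and we find the optimal bound and all minimizers for products of any number of consecutive $a_n$'s. We also take up a question of Remling: the reflectionless operators with spectrum in a compact set $K$ are the minimizers of a function of finitely many coefficients if and only if $K$ has finitely many components. Finally, we obtain the sharp inequality $|\Sigma_{ac}|\le 4\liminf a_n$ for half line operators and extend it to an exact formula for arbitrary self-adjoint operators.
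\end{abstract}
\maketitle

\section{Statement of results}
We study \textit{Jacobi matrices}
\[
(Jf)_n=a_nf_{n+1}+a_{n-1}f_{n-1}+b_nf_n
\]
on $\ell^2(\Z)$, and their half line versions $J_+$. The sequences $a_n>0$, $b_n\in\R$ are bounded, except where we say otherwise. Write $g_n(z)=\langle\delta_n,(J-z)^{-1}\delta_n\rangle$. The class $\mathcal R(M)$ of operators that are \textit{reflectionless} on a Borel set $M$ is defined by the condition that $\Re g_n(t+i0)=0$ for all $n$ and almost all $t\in M$. Throughout, $M$ is bounded and has Lebesgue measure $|M|>0$. For compact $K$, we let $\mathcal R_0(K)$ be the set of those $J\in\mathcal R(K)$ with $\sigma(J)\subset K$. Both classes are invariant under the shift $S$.

Our starting point is the following result of Remling.
\begin{Theorem}[{\cite[Theorems 1.2, 3.1]{Rem}}]
\label{TR}
For every compact $K$ with $|K|>0$, there is $A(K)>0$ such that all $J\in\mathcal R(K)$ satisfy $a_n\ge A(K)$. The bound is attained, and equality at one site forces $J\in\mathcal R_0(K)$. If $K$ is an interval, then $A(K)=|K|/4$, and equality at one site forces $J$ to have constant coefficients.
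\end{Theorem}
The interval case has a second proof in \cite{HMR}. For other sets, $A(K)$ is obtained in \cite{Rem} by compactness, and neither its value nor the minimizers are determined. It turns out that the geometry of the set has no influence on the constant, and that uniqueness always holds.
\begin{Theorem}
\label{T1}
If $J\in\mathcal R(M)$, then $a_n\ge |M|/4$ for all $n\in\Z$. There is exactly one operator $J_M\in\mathcal R(M)$ with $a_0=|M|/4$. It satisfies $\sigma(J_M)\subset\overline M$, $a_{-n}=a_n$, $b_{1-n}=b_n$, and the $m$ function of its restriction to $n\ge1$ is
\begin{equation}
\label{mM}
m(z)=\frac{4}{|M|}\tanh\left(\frac14\int_M\frac{dt}{t-z}\right).
\end{equation}
\end{Theorem}
For compact $M$, the number $|M|/4$ is the analytic capacity of $M$, and the hyperbolic tangent in \eqref{mM} is, up to sign, its Ahlfors function. These facts are due to Pommerenke \cite{Pom}; we will not need them. An analog of Theorem \ref{TR} with an explicit constant, for Dirac operators and finite gap sets, was proved in \cite{RemD}.

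Theorem \ref{T1} is the first of a sequence of sharp inequalities. For $p\ge1$, put
\[
\gamma_p(M)=\frac14\min\left\{\int_M|P(t)|\,dt:\ P\text{ real, monic, }\deg P=p-1\right\}.
\]
\begin{Theorem}
\label{T2}
Let $J\in\mathcal R(M)$, and let $D$ be the monic characteristic polynomial of the restriction of $J$ to $\{1,\ldots,p-1\}$ (with $D=1$ if $p=1$). Then
\begin{equation}
\label{L1}
\int_M|D(t)|\,dt\le 4a_0a_1\cdots a_{p-1}.
\end{equation}
In particular,
\begin{equation}
\label{prod}
a_na_{n+1}\cdots a_{n+p-1}\ge\gamma_p(M)\qquad(n\in\Z).
\end{equation}
For every $M$ and $p$, some $J\in\mathcal R(M)$ with $\sigma(J)\subset\overline M$ gives equality in \eqref{prod} at $n=0$. Whenever equality holds at one site, $\sigma(J)\setminus\overline M$ has at most $p-1$ points.
\end{Theorem}
All cases of equality are listed in Proposition \ref{Pmin}. Note that \eqref{prod} does not follow by multiplying copies of the bound for $p=1$. For example, if $M=[-\beta,-\alpha]\cup[\alpha,\beta]$ with $0<\alpha<\beta$, then $\gamma_1^2=(\beta-\alpha)^2/4$, while $\gamma_2=(\beta^2-\alpha^2)/4$.

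These results carry over to half line operators. Let $\Sigma_{ac}(J_+)$ be an essential support of the absolutely continuous part of the spectral measure, and let $\omega(J_+)$ be the set of limit points of $S^nJ_+$, $n\to\infty$, with respect to pointwise convergence of the coefficients. Dombrowski and Simon-Spencer \cite{Dom,SimSp} showed that $\liminf a_n>0$ if $|\Sigma_{ac}|>0$, and \cite[Theorem 3.2]{Rem} gives a lower bound by an unspecified constant that depends on $\Sigma_{ac}$. Here is the optimal statement.
\begin{Theorem}
\label{T3}
(a) If $\Sigma_{ac}(J_+)\supset M$, then, for all $p\ge1$,
\begin{equation}
\label{half}
\liminf_{n\to\infty}a_n\cdots a_{n+p-1}\ge\gamma_p(M).
\end{equation}
If, moreover, $a_{n_j}\to|M|/4$ for some $n_j\to\infty$, then $S^{n_j}J_+\to J_M$.

(b) For every $M$, there is a $J_+$ with $\Sigma_{ac}(J_+)=M$ for which \eqref{half} is an equality for all $p$ simultaneously.
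\end{Theorem}
\begin{proof}[Proof of (a)]
Since $\liminf a_n>0$, the elements of $\omega(J_+)$ are Jacobi matrices in our sense. Remling's theorem \cite[Theorem 1.4]{Remac} says that $\omega(J_+)\subset\mathcal R(\Sigma_{ac}(J_+))$. Now apply Theorems \ref{T1} and \ref{T2} to the limit points.
\end{proof}
In particular,
\begin{equation}
\label{four}
|\Sigma_{ac}(J_+)|\le4\liminf_{n\to\infty}a_n .
\end{equation}
The weaker inequality with $(a_1\cdots a_n)^{1/n}$ in place of $a_n$ is due to Poltoratski and Remling \cite{PR1}. It goes back to Deift and Simon \cite{DS} for ergodic Schr\"odinger operators, and it was refined by Shamis and Sodin \cite{SS}. A formula of Voiculescu \cite{Voi}, recalled in Section 5, implies \eqref{four} with $2\pi$ in place of $4$.

The bound $a_n\ge|K|/4$ singles out only the shifts of $J_K$ from $\mathcal R_0(K)$. Remling \cite[Section 3]{Rem} asked, at least for finite gap sets, for a function $F$ of the coefficients whose minimizers on $\mathcal R(K)$ are exactly the elements of $\mathcal R_0(K)$. Some restriction on $F$ is needed, as the distance to $\mathcal R_0(K)$ would otherwise do. We require that $F$, like $a_0$, involve finitely many coefficients, and we can then decide the question for all $K$.

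Suppose that $K$ consists of disjoint nondegenerate intervals $[\alpha_j,\beta_j]$ and isolated points $y_i$, finitely many of each. Put
\begin{equation}
\label{W}
W(z)=\prod_j\left(z-\frac{\alpha_j+\beta_j}2\right)\sqrt{(z-\alpha_j)(z-\beta_j)}\;\prod_i(z-y_i)^2 ,
\end{equation}
where the $j$th root is holomorphic off $[\alpha_j,\beta_j]$ and asymptotic to $z$. Let $Q$ be the polynomial with $W(z)=Q(z)+O(1/z)$ as $z\to\infty$.
\begin{Theorem}
\label{T4}
Let $K$ be compact, $|K|>0$.

(a) If $K$ has finitely many components, then
\[
F(J):=\langle\delta_0,Q(J)\delta_0\rangle+\langle\delta_1,Q(J)\delta_1\rangle\ge0
\]
for all $J\in\mathcal R(K)$, and $F(J)=0$ if and only if $J\in\mathcal R_0(K)$.

(b) If $K$ has infinitely many components, then, for every $N$, there are $J\in\mathcal R_0(K)$ and $J'\in\mathcal R(K)\setminus\mathcal R_0(K)$ whose coefficients agree for $|n|\le N$. Thus no function of finitely many coefficients has $\mathcal R_0(K)$ as its set of minimizers on $\mathcal R(K)$.
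\end{Theorem}
This $F$ is a polynomial in the coefficients. For $K=[-2,2]$, it equals $a_{-1}^2+2a_0^2+a_1^2+b_0^2+b_1^2-4$. Part (a) also extends the version of the Denisov-Rakhmanov Theorem from \cite[Theorem 1.3]{Rem} to finite gap sets, with no assumption on the essential spectrum: if $\Sigma_{ac}(J_+)\supset K$ and $F(S^{n_j}J_+)\to0$ along a sequence $n_j\to\infty$ with bounded gaps, then $\omega(J_+)\subset\mathcal R_0(K)$. Indeed, every limit point lies in $\mathcal R(K)$ and has a shift at which $F$ vanishes.

Theorems \ref{T1} and \ref{T2} are proved in Section 2, Theorem \ref{T3}(b) in Section 3, and Theorem \ref{T4} in Section 4. In Section 5, we show by a different method that \eqref{four} needs neither bounded coefficients nor a tridiagonal matrix. It is a special case of a formula that holds for every self-adjoint operator.

\section{Proof of Theorems \ref{T1}, \ref{T2}}
As in \cite{GS,Rem,RemD}, we will read off the coefficients from Krein functions, that is, from the arguments of Herglotz functions. The main point is the choice of these functions. We write $\widehat\nu(z)=\int\frac{d\nu(t)}{t-z}$, and values at real $t$ are boundary values from $\C^+$. Recall that those of a Herglotz function are finite and nonzero almost everywhere.

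Fix $p\ge1$ and, for now, an arbitrary $J$. Put $A=a_0\cdots a_{p-1}$ and $T=D/A$. Removing the sites $0$ and $p$ splits $J$ into two half line operators and a middle block $B$, which is absent if $p=1$. Let $\nu_-$, $\nu_+$ be the spectral measures of the half line operators for the vectors $a_{-1}\delta_{-1}$, $a_p\delta_{p+1}$. By standard inverse spectral theory, $\nu_\pm$ can be any finite positive measures with compact infinite support, and they determine the corresponding coefficients. Let $x_j$ be the eigenvalues of $B$, with normalized real eigenvectors $e_j$, and put $w_j=a_0^2e_j(1)^2$, $\widetilde w_j=a_{p-1}^2e_j(p-1)^2$. For $p\ge2$, Cramer's rule gives $a_0a_{p-1}(B-z)^{-1}_{1,p-1}=-1/T(z)$, and a comparison of residues shows that
\begin{equation}
\label{ww}
w_j\widetilde w_j=T'(x_j)^{-2}.
\end{equation}
Let $G(z)$ be the $2\times2$ submatrix of $(J-z)^{-1}$ at the sites $0,p$. The Schur complement formula says that
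\begin{equation}
\label{schur}
-G^{-1}=\begin{pmatrix}u&-1/T\\-1/T&v\end{pmatrix},
\end{equation}
with
\begin{equation}
\label{uv}
u=z-b_0+\widehat\nu_-+\sum\frac{w_j}{x_j-z},\qquad
v=z-b_p+\widehat\nu_++\sum\frac{\widetilde w_j}{x_j-z}.
\end{equation}

Let $f_\pm(n,z)$ be the solutions of $Jf=zf$ that are square summable at $\pm\infty$, with $f_\pm(0,z)=1$. The columns of $G$ are multiples of $(1,f_+(p))^t$ and $(1,f_-(p))^t$, so \eqref{schur} gives $f_-(p)=Tu$ and $f_+(p)=1/(Tv)$. It is well known that $J\in\mathcal R(M)$ if and only if $f_-(\cdot,t)=\overline{f_+(\cdot,t)}$ for almost every $t\in M$; see \cite[Lemma 8.1]{Teschl} or \cite{Remac}. If $D(t)\ne0$, then a solution is determined by its values at $0$ and $p$. Therefore
\begin{equation}
\label{refl}
J\in\mathcal R(M)\iff T(t)^2u(t)\overline{v(t)}=1\ \text{ for a.e.\ }t\in M.
\end{equation}

Now consider the Herglotz function $k=\sqrt{uv}$, whose argument is the mean of $\arg u,\arg v\in(0,\pi)$. We have $\sin\frac{\theta+\theta'}2\ge(\sin\theta\sin\theta')^{1/2}$ for $\theta,\theta'\in(0,\pi)$, and the matrix \eqref{schur} has positive definite imaginary part on $\C^+$. Thus
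\[
\Im k\ge(\Im u\,\Im v)^{1/2}>|\Im(1/T)| ,
\]
so $k\pm1/T$ are Herglotz functions as well. Define
\[
L=\log(k+1/T)-\log(k-1/T),\qquad \zeta(t)=-\frac1\pi\Im L(t).
\]
Geometrically, $\pi|\zeta(t)|$ is the angle under which the segment with endpoints $\pm1/T(t)$ is seen from the point $k(t)$.
\begin{Lemma}
\label{Lsum}
For every Jacobi matrix, $D\zeta\ge0$ almost everywhere, and
\begin{equation}
\label{sum}
\int_\R|D(t)|\,|\zeta(t)|\,dt=2A.
\end{equation}
If $J\in\mathcal R(M)$, then $|\zeta|=1/2$ almost everywhere on $M$.
\end{Lemma}
\begin{proof}
Near infinity, $k=z+O(1)$ is meromorphic and real on the real axis. With $s=1/(Tk)$, we have there
\[
L=\log\frac{1+s}{1-s}=2Az^{-p}+O(z^{-p-1}).
\]
Since $\Im L$ is bounded and $\zeta$ has compact support, $L(z)=\int\frac{\zeta(t)\,dt}{z-t}$. So the moments of $\zeta$ of order less than $p-1$ vanish, and the one of order $p-1$ equals $2A$. Hence $\int D\zeta\,dt=2A$.

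For almost every $t$, the points $k(t)\pm1/T(t)$ are nonzero, lie in the closed upper half plane, and differ by the real number $2/T(t)$. A translation to the right cannot increase the argument. Thus $T\zeta\ge0$, and \eqref{sum} follows.

If $J\in\mathcal R(M)$, then $|k|=1/|T|$ almost everywhere on $M$ by \eqref{refl}. So $k(t)$ lies on the circle that has our segment as a diameter, and it is not an endpoint. The angle is therefore $\pi/2$.
\end{proof}
For $J\in\mathcal R(M)$, we have obtained the identity
\begin{equation}
\label{defect}
4a_0\cdots a_{p-1}=\int_M|D|\,dt+2\int_{\R\setminus M}|D\zeta|\,dt .
\end{equation}
This proves \eqref{L1} and, after a shift, \eqref{prod}.

We turn to the case of equality. Call $P$ \textit{extremal} if it attains the minimum that defines $\gamma_p(M)$. Differentiation with respect to the coefficients of $P$ gives the classical conditions (compare \cite{KN})
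\begin{equation}
\label{orth}
\int_Mt^j\sgn P(t)\,dt=0\qquad(0\le j\le p-2).
\end{equation}
They imply that $P$ has $p-1$ simple real zeros $x_j$; otherwise, some polynomial of lower degree would have the same sign as $P$ almost everywhere. For extremal $P$, set $A=\gamma_p(M)$, $T=P/A$, and
\begin{equation}
\label{LP}
L_P(z)=\frac12\int_M\frac{\sgn P(t)}{z-t}\,dt,\qquad s_P=\tanh\frac{L_P}2,\qquad k_P=\frac1{Ts_P}.
\end{equation}
Since $|\Im L_P|<\pi/2$, we have $|s_P|<1$ on $\C^+$. By \eqref{orth}, $s_P=Az^{-p}+O(z^{-p-1})$ near infinity. On the real line, $\Im L_P=-(\pi/2)\chi_M\sgn P$. So, almost everywhere, $s_P$ is real off $M$, while $|s_P|=1$ and $T\Im s_P<0$ on $M$.

As a bounded function that decays at infinity, $s_P$ is the Cauchy integral of $\pi^{-1}\Im s_P(t)\,dt$. The moments of this measure of order less than $p-1$ vanish, and thus
\[
-T(z)s_P(z)=\frac1\pi\int_M\frac{|T(t)\Im s_P(t)|}{t-z}\,dt .
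\]
Consequently $k_P$ is a Herglotz function, and
\[
k_P(z)=z-b+\widehat\rho(z)
\]
with $b\in\R$ and a finite, compactly supported measure $\rho$. This measure has positive density almost everywhere on $M$. Moreover, $|k_P|\ge1/|T|$ on $\C^+$, so
\begin{equation}
\label{atoms}
\rho_j:=\rho(\{x_j\})=\lim_{y\to0+}y|k_P(x_j+iy)|\ge\frac1{|T'(x_j)|}.
\end{equation}
\begin{Proposition}
\label{Pmin}
The operators $J\in\mathcal R(M)$ with $a_0\cdots a_{p-1}=\gamma_p(M)$ correspond bijectively to the data $(P;w_1,\ldots,w_{p-1})$, where $P$ is extremal and
\begin{equation}
\label{range}
\frac1{\rho_jT'(x_j)^2}\le w_j\le\rho_j .
\end{equation}
The operator with these data has $D=P$, $u=v=k_P$, and the weights $w_j$ in \eqref{uv}.
\end{Proposition}
The intervals \eqref{range} are nonempty by \eqref{atoms}.
\begin{proof}
Given the data, put $a_0^2=\sum w_j$, and let $B$ be the finite Jacobi matrix whose spectral measure for $a_0\delta_1$ is $\sum w_j\delta_{x_j}$. Choose $a_{p-1}$ so that $a_0\cdots a_{p-1}=\gamma_p(M)$. (If $p=1$, only this last step is needed.) Then $D=P$, and \eqref{ww}, \eqref{range} show that $\widetilde w_j\le\rho_j$. So
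\[
\nu_-=\rho-\sum w_j\delta_{x_j},\qquad\nu_+=\rho-\sum\widetilde w_j\delta_{x_j}
\]
are positive measures with compact infinite support. Together with $b_0=b_p=b$, they define a Jacobi matrix with $u=v=k_P$. Since $|Tk_P|=1$ on $M$, it lies in $\mathcal R(M)$ by \eqref{refl}.

Conversely, suppose that $J\in\mathcal R(M)$ and $a_0\cdots a_{p-1}=\gamma_p(M)$. By \eqref{defect}, $P=D$ is extremal and $\zeta=0$ almost everywhere off $M$. Lemma \ref{Lsum} then gives $\zeta=\frac12\chi_M\sgn P$, so $L=L_P$ and $k=k_P$. We claim that $\arg u=\arg v$ almost everywhere on $\R$. On $M$, this follows from \eqref{refl}. Off $M$, the mean of these two arguments is $0$ or $\pi$, because $k_P$ is real, and both lie in $[0,\pi]$. So $\log u-\log v$, whose imaginary part is bounded, is constant. The behavior at infinity shows that $u=v=k_P$. Finally, \eqref{uv} gives $w_j,\widetilde w_j\le\rho_j$, which is \eqref{range}, and it shows that $J$ is the operator constructed above.
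\end{proof}
\begin{proof}[Proof of Theorem \ref{T2}]
Only the claims about the spectrum remain. Let $J$ be as in Proposition \ref{Pmin}. Inversion of \eqref{schur} gives
\[
g_0=g_p=\frac{-k_P}{k_P^2-T^{-2}}=-\frac12T\sinh L_P ,
\]
and this is holomorphic off $\overline M$. Hence all vectors $f$ in the spectral subspace $\mathcal N$ of $J$ for $\R\setminus\overline M$ satisfy $f_0=f_p=0$. Those $f\in\mathcal N$ that also vanish at $1,\ldots,p-1$ form a $J$-invariant subspace orthogonal to $\delta_0,\delta_1$, and such a subspace is trivial. So $\dim\mathcal N\le p-1$.

If $f\in\mathcal N$ is an eigenvector, then its restrictions to $\{1,\ldots,p-1\}$ and to $n\le-1$ are eigenvectors of the corresponding blocks. The eigenvalue is therefore some $x_j$, and $\rho_j-w_j=\nu_-(\{x_j\})>0$. The choice $w_j=\rho_j$ for all $j$ thus gives $\sigma(J)\subset\overline M$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{T1}]
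Take $p=1$. Then $\gamma_1(M)=|M|/4$, $P=1$, and there are no weights to choose. So the minimizer is unique, and its spectrum lies in $\overline M$. The identity $u=v$ is the stated symmetry. The $m$ function of the restriction to $n\ge1$ is $-1/v=-(4/|M|)s_P$, which is \eqref{mM}.
\end{proof}

\section{Proof of Theorem \ref{T3}(b)}
We use two facts about finite unions $E$ of nondegenerate compact intervals. First, the shift on $\mathcal R_0(E)$ is conjugate to the translation of a torus by a vector of harmonic measures \cite{SY}. Second, this vector has rationally independent entries modulo $1$ after an arbitrarily small, suitable change of the endpoints \cite[Sections 2, 4]{VdB}. In that case, every orbit is dense in $\mathcal R_0(E)$, and we call $E$ \textit{generic}.

If $E$ is generic and $\sigma_{ess}(J_+)=\Sigma_{ac}(J_+)=E$, then
\begin{equation}
\label{gen}
\liminf_{n\to\infty}a_n\cdots a_{n+p-1}=\gamma_p(E).
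\end{equation}
Indeed, $\omega(J_+)\subset\mathcal R_0(E)$, by \cite[Theorem 1.4]{Remac} and because the spectra of limit points are contained in $\sigma_{ess}(J_+)$. Being nonempty, closed and shift invariant, $\omega(J_+)$ is all of $\mathcal R_0(E)$. So it contains a minimizer from Theorem \ref{T2}.

Fix a compact interval $I$ whose interior contains $\overline M$. Let $X$ be the set of finite positive measures on $I$ of the form $\mu=w\,dt+\mu_{pp}$, with $w=0$ off $M$ and $\mu_{pp}$ pure point. It is complete in the total variation norm. The Jacobi coefficients $a_1,\ldots,a_n$ of the normalized measure are defined when a certain Hankel determinant is positive, and they are then continuous functions of finitely many moments. So, for $p,l\ge1$, the set
\[
U_{p,l}=\{\mu\in X:\ a_n\cdots a_{n+p-1}<\gamma_p(M)+1/l\text{ for some }n>l\}
\]
is open. (It is understood that the coefficients in question are defined.) The sets
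\[
V_l=\{\mu\in X:\ |\{t\in M:w(t)=0\}|<1/l\}
\]
are open by Chebyshev's inequality, and they are clearly dense.

To see that $U_{p,l}$ is dense, let $\mu\in X$ and $\epsilon>0$. Choose a generic $E\subset I$ with $|E\triangle M|$ so small that $\int_{M\setminus E}w\,dt<\epsilon$ and $\gamma_p(E)<\gamma_p(M)+1/l$. The second condition can be met because an extremal polynomial of $M$ may be used as a trial polynomial on $E$. Let $\mu'$ be the sum of $(w+\epsilon)\chi_E\,dt$ and finitely many atoms of $\mu$, chosen so that the omitted atoms have total mass less than $\epsilon$. Then \eqref{gen} applies to $\mu'$, so the inequality that defines $U_{p,l}$ holds for $\mu'$ and some $n>l$. Now replace the part $\epsilon\chi_{E\setminus M}\,dt$ of $\mu'$ by a finitely supported measure on $I$ of the same mass, so close to it in the weak-$*$ sense that this inequality persists. The resulting measure lies in $U_{p,l}$, and its distance from $\mu$ is at most $(2+3|I|)\epsilon$.

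By Baire's theorem, some $\mu$ lies in all the sets $U_{p,l}$ and $V_l$. Its Jacobi matrix has $\Sigma_{ac}=M$ and satisfies the reverse of \eqref{half} for every $p$. Part (a) now gives equality. \qed

\section{Proof of Theorem \ref{T4}}
\begin{proof}[Proof of (a)]
Let $E=\bigcup[\alpha_j,\beta_j]$. The function $W$ from \eqref{W} is holomorphic off $E$, positive on $\R\setminus K$, and zero at the $y_i$. Its boundary values on $E$ are purely imaginary. Let $\mu_n$ be the spectral measure of $J\in\mathcal R(K)$ for $\delta_n$. We will prove the trace formula
\begin{equation}
\label{trace}
\langle\delta_n,Q(J)\delta_n\rangle=\int_{\R\setminus K}W(t)\,d\mu_n(t).
\end{equation}
This suffices: it shows that $F\ge0$, with equality exactly if $\mu_0,\mu_1$ are supported by $K$, and $\delta_0,\delta_1$ form a cyclic pair.

Consider
\begin{align*}
\Phi(z)&=W(z)g_n(z)-\int_{\R\setminus E}\frac{W(t)\,d\mu_n(t)}{t-z}\\
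&=W(z)\int_E\frac{d\mu_n(t)}{t-z}+\int_{\R\setminus E}\frac{W(z)-W(t)}{t-z}\,d\mu_n(t).
\end{align*}
The second line shows that $\Phi$ is holomorphic off $E$. On the interior of $E$, we have $\arg g_n=\pi/2$ almost everywhere. By the exponential Herglotz representation, $g_n$ continues holomorphically from $\C^+$ across this set, with purely imaginary values on it. So $Wg_n$ is real there, and Schwarz reflection shows that $\Phi$ is holomorphic there too.

Let $e$ be one of the endpoints $\alpha_j,\beta_j$. Cauchy transforms of finite measures are locally integrable with respect to area. So $\Phi$ has the same property, and it has at most a simple pole at $e$. Since $W(z)\to0$ as $z\to e$, and $e\notin\R\setminus E$, the first line shows that $y\Phi(e+iy)\to0$ as $y\to0+$. Thus $\Phi$ is entire. The coefficient of $1/z$ in its expansion at infinity must then vanish. This coefficient is $-\int Q\,d\mu_n+\int_{\R\setminus E}W\,d\mu_n$, and \eqref{trace} follows.
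\end{proof}
\begin{proof}[Proof of (b)]
We describe a Jacobi matrix by the triple $(b_0,\tau_-,\tau_+)$, where $\tau_\pm$ are the spectral measures of the restrictions to $\pm n\ge1$ for the vectors $a_{-1}\delta_{-1}$ and $a_0\delta_1$, respectively. Then
\[
H:=-1/g_0=z-b_0+\widehat\tau_-+\widehat\tau_+ ,
\]
and \eqref{refl}, with $p=1$, says that $J\in\mathcal R(K)$ if and only if
\begin{equation}
\label{lin}
t-b_0+\widehat\tau_-(t)=-\overline{\widehat\tau_+(t)}\qquad\text{for a.e.\ }t\in K.
\end{equation}
This condition is preserved when triples are averaged. The coefficients with $|n|\le N$ are determined by the $4N+3$ numbers consisting of $b_0$ and the moments of $\tau_\pm$ of orders $0,\ldots,2N$.

Choose $4N+4$ bounded components $(c_i,d_i)$ of $\R\setminus K$. For $x\in\prod(c_i,d_i)$, define
\[
H_x(z)=(z-\min K)\exp\left(\frac12\int_K\frac{dt}{t-z}\right)\prod_i\frac{d_i-z}{x_i-z}.
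\]
This is the Herglotz function whose argument is $\pi/2$ on $K$, $\pi$ on $(-\infty,\min K)$ and on the intervals $(x_i,d_i)$, and $0$ elsewhere. Off $K$, it has no zeros, and its only poles are the $x_i$. Write $H_x=z-b_0+\widehat\rho$, and put $\tau_-=\frac12\chi_K\rho$, $\tau_+=\rho-\tau_-$, as in the parametrization from \cite[Section 2]{PR2}. On $K$, we have $\Re H_x=0$ and $\Im\widehat\tau_+=\Im\widehat\tau_->0$ almost everywhere. So we obtain a Jacobi matrix $J_x$ that satisfies \eqref{lin}.

Moreover, $J_x\in\mathcal R_0(K)$. Its essential spectrum is that of the two half line operators and so lies in $K$. An eigenvalue off $K$ would be a zero of $H_x$ if the eigenvector has $f_0\ne0$, and an atom of $\tau_-$ if $f_0=0$, and neither can occur.

The expansion of $H_x$ at infinity and its residues at the $x_i$ depend continuously on $x$. Hence so do our $4N+3$ numbers. By invariance of domain, a continuous map from an open subset of $\R^{4N+4}$ to $\R^{4N+3}$ is not injective. So there are $x\ne x'$ for which these numbers agree. Let $J'$ correspond to the average of the triples of $J_x$ and $J_{x'}$. Then $J'\in\mathcal R(K)$, and its coefficients for $|n|\le N$ are those of $J_x$. If $x_i\ne x_i'$, then its $H$ function $(H_x+H_{x'})/2$ has two poles in $(c_i,d_i)$, and therefore a zero between them. This zero is an eigenvalue of $J'$, so $J'\notin\mathcal R_0(K)$.
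\end{proof}

\section{General self-adjoint operators}
Let $H$ now be a self-adjoint operator, possibly unbounded, on a separable Hilbert space. Let $m(t)\in\{0,1,\ldots,\infty\}$ be the multiplicity function of its absolutely continuous part, and denote the trace norm by $\|\cdot\|_1$.
\begin{Theorem}
\label{T5}
Let $P_n$ be finite rank orthogonal projections with ranges in the domain of $H$, and suppose that $P_n\to1$ strongly. Then
\begin{equation}
\label{abs}
\int_\R m(t)\,dt\le4\liminf_{n\to\infty}\|(1-P_n)HP_n\|_1 .
\end{equation}
For every $H$, equality holds for some such sequence.
\end{Theorem}
With coordinate projections, this gives \eqref{four} for all self-adjoint realizations of Jacobi matrices with unbounded coefficients. For half line block Jacobi matrices with off-diagonal blocks $A_n$, it gives $\int m\,dt\le4\liminf\|A_n\|_1$.

The closest earlier result is due to Voiculescu \cite{Voi}. For bounded $H$, he showed that the smallest possible value of $\liminf\|[H,R_n]\|_1$, for finite rank positive contractions $R_n$ that increase to $1$, is $\frac1\pi\int m\,dt$. Since $\|[H,P]\|_1=2\|(1-P)HP\|_1$, Theorem \ref{T5} says that the corresponding quantity for projections, the modulus of quasidiagonality, is $\frac12\int m\,dt$.

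The idea of testing commutators against a Hilbert transform is a familiar one in that theory. We gain the factor $\pi/2$ by inserting a function of the compressed transform. For a bounded Borel set $E$, let
\[
(Y_Ef)(x)=\frac i\pi\,\mathrm{p.v.}\!\int_E\frac{f(t)\,dt}{t-x},\qquad x\in E.
\]
This is a self-adjoint contraction on $L^2(E)$. The following fact belongs to the classical theory of such operators (see \cite{Ros}); we include a proof.
\begin{Lemma}
\label{LY}
The spectral measure of $Y_E$ for the vector $\chi_E$ is $\frac12|E|\chi_{[-1,1]}(y)\,dy$.
\end{Lemma}
\begin{proof}
For $r>0$, the function $\Psi(z)=\exp\left(ir\int_E\frac{dt}{t-z}\right)-1$ is bounded off $\R$ and is $O(1/z)$ at infinity. So it lies in $H^2$ of both half planes and equals $\frac1{2\pi i}\int\frac{f(t)\,dt}{t-z}$, where $f=\Psi_+-\Psi_-$ is its jump across $\R$. With $h(x)=\mathrm{p.v.}\int_E\frac{dt}{t-x}$, we have $\Psi_\pm=e^{irh\mp\pi r\chi_E}-1$, and so $f=-2\sinh(\pi r)e^{irh}\chi_E$. Put $\lambda=\coth\pi r$. On $E$, the Plemelj formulas give
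\[
-Y_Ef=\Psi_++\Psi_-=-\lambda f-2 .
\]
Thus $(Y_E-\lambda)^{-1}\chi_E=f/2$. The expansion of $\Psi$ at infinity shows that $\int f\,dt=-2\pi r|E|$. Therefore
\[
\langle\chi_E,(Y_E-\lambda)^{-1}\chi_E\rangle=-\pi r|E|=\frac{|E|}2\int_{-1}^1\frac{dy}{y-\lambda}
\]
for all $\lambda>1$, which determines the measure.
\end{proof}
\begin{proof}[Proof of Theorem \ref{T5}]
Take finitely many bounded Borel sets $E_j\subset\{m\ge j\}$. On a reducing subspace, $H$ is multiplication by $t$ on $\bigoplus L^2(E_j)$. Let $Y=\bigoplus Y_{E_j}$ on this subspace and $Y=0$ on its orthogonal complement, and let $\psi_j$ be the vector $\chi_{E_j}$ in the $j$th summand. A look at the kernels shows that
\[
C:=i[H,Y]=\frac1\pi\sum_j\langle\psi_j,\cdot\rangle\psi_j .
\]
For $P=P_n$, put $Z=PYP$, $X=(1-P)YP$, and $V=(1-P)HP$. Then
\begin{equation}
\label{comm}
PCP=i[PHP,Z]+i(V^*X-X^*V).
\end{equation}
Let $\varphi(y)=(1+\epsilon-y^2)^{-1/2}$, $\epsilon>0$. Since $P$ is a projection,
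\[
X^*X=PY^2P-Z^2\le1-Z^2 ,
\]
and so $\|X\varphi(Z)\|\le1$. Multiply \eqref{comm} by $\varphi(Z)$ and take the trace. The commutator does not contribute, because $\varphi(Z)$ commutes with $Z$ and $PHP$ has finite rank. We obtain
\[
\frac1\pi\sum_j\langle P\psi_j,\varphi(Z)P\psi_j\rangle\le2\|V\|_1 .
\]
As $n\to\infty$, we have $Z\to Y$ and thus $\varphi(Z)\to\varphi(Y)$ strongly. By Lemma \ref{LY}, the left-hand side converges to $\frac1{2\pi}\sum|E_j|\int_{-1}^1\varphi\,dy$, and this tends to $\frac12\sum|E_j|$ as $\epsilon\to0$. Taking the supremum over the sets $E_j$ proves \eqref{abs}.

For the last claim, we may assume that $\int m\,dt<\infty$. Let $\epsilon>0$, and decompose $H$ into cyclic summands. The measures of their sets $\Sigma_{ac}$ add up to $\int m\,dt$. Each spectral measure is carried by the union of its $\Sigma_{ac}$ and a null set, hence by an open set of only slightly larger measure. Splitting these open sets into components, we can write $H$ as a direct sum of multiplication operators on spaces $L^2(I_l,\mu_l)$, $l\ge1$. Here the $\mu_l$ are probability measures, and the $I_l$ are intervals with $\sum|I_l|\le\int m\,dt+\epsilon$.

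If $\mu_l$ has infinite support, let $\Pi_n$ project onto the polynomials of degree less than $n$. Then $\Pi_n\to1$ strongly, and $\|(1-\Pi_n)t\Pi_n\|_1=a_n(\mu_l)$. The product $a_1\cdots a_n$ is the smallest norm of a monic polynomial of degree $n$, so a Chebyshev polynomial shows that it is at most $2(|I_l|/4)^n$. Thus $a_n(\mu_l)\le|I_l|/4+2^{-l}\epsilon$ for infinitely many $n$. If $\mu_l$ has finite support, use the identity as the projection.

Given finitely many vectors $f$, a finite direct sum $P$ of such projections will satisfy $\|(1-P)f\|<\epsilon$ for all of them, and also $4\|(1-P)HP\|_1\le\int m\,dt+5\epsilon$. To obtain $P_n$, apply this with $\epsilon=1/n$ to the first $n$ members of a dense sequence.
\end{proof}

\end{document}
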